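\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Lm}{\mathscr{L}}
\newcommand{\Bm}{\mathscr{B}}
\newcommand{\Km}{\mathscr{K}}
\newcommand{\Pm}{\mathscr{P}}
\newcommand{\Up}{{\bf U}}
\newcommand{\Dn}{{\bf D}}
\newcommand{\sz}{{\bf m}}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}

\title[Fick's law in the $SU(N)$ Heisenberg chain]
{Fick's law in the boundary driven $\boldsymbol{SU(N)}$ Heisenberg chain
at large $\boldsymbol{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

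\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine the steady state of the $SU(N)$ Heisenberg chain of $n$ sites
whose ends are pumped in opposite directions between two complementary
subspaces of $\C^N$.
It is a matrix product over a bosonic Fock space,
and the solution extends to the Perk-Schultz chain.
For suitable boundary fields and in the limit of large subspaces,
the occupation numbers have exactly the stationary distribution of the
open symmetric exclusion process, although no noise acts in the bulk.
For subspaces of equal dimension and arbitrary rates and fields,
we prove a large deviation principle and find the current and the
density profile for every ratio $n/N$.
The current crosses over from order $1/n$ to order $N/n^2$ at $n\approx N$.

\vspace{0.4cm}

\section{Introduction}

Fick's law and the Lindblad equation
\begin{equation}\label{fick}
nJ=-\mathscr{D}(r)\frac{dr}{d\xi},\qquad\qquad
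\frac{d\rho}{dt}=-\ii[H,\rho]+\Bm_L(\rho)+\Bm_R(\rho)
\end{equation}
describe a chain of $n$ sites between two reservoirs
on the macroscopic \cite{BLR} and the microscopic \cite{Li,LPS} level.
In the former, $J$ is the steady current and $r(\xi)$ is the density
near the site $n\xi$.
In the latter, $H$ is a nearest neighbor Hamiltonian and
$\Bm_L, \Bm_R$ act on the two end sites only.
Among classical stochastic models, the symmetric simple exclusion process (SSEP)
obeys Fick's law and has an explicit steady state \cite{DEHP,DLS,De}.

It is natural to ask for a quantum counterpart:
a chain with a homogeneous, purely Hamiltonian bulk
whose steady state is exactly solvable and obeys Fick's law.
To our knowledge none has been found.
The diffusive solutions \cite{Zn,BJ} rely on noise acting throughout the bulk.
In Prosen's solution of the XXZ chain \cite{P11,P15} the current is
ballistic, of order $n^{-2}$, or exponentially small, depending on the anisotropy.
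For recent spin $\frac12$ solutions see \cite{PP,ZPP}.

Less is known in higher rank.
Ilievski and \v{Z}unkovi\v{c} \cite{IZ} solved the $SU(N)$ chain pumped between
one state and the remaining $N-1$ states at specially related rates,
and expressed the current as a ratio of partition functions.
Chains with one jump operator at each end were solved in \cite{IP,Il}.
These solutions are isotropic, and we are not aware of a proof of the
large $n$ behavior of any of them for $N\ge 3$.

Here we answer the question affirmatively in the large $N$ limit.
Split $\C^N=\C^k\oplus\C^l$ and regard a site in the first summand as occupied.
The left reservoir fills an empty site at rate $\gamma_L$,
and the right one empties an occupied site at rate $\gamma_R$.
We construct the steady state for all $k,l$, all rates and all values of
two boundary fields $h_L,h_R$, also for the anisotropic chain
(Theorem \ref{th:ness}).
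Consider the isotropic chain with $h_L=-h_R=\frac12\sqrt{\gamma_L\gamma_R}$,
and let $k,l\to\infty$.
Then for every $n$ the joint distribution of the occupation numbers becomes
exactly that of the open SSEP (Theorem \ref{th:ssep}). In particular
\begin{equation}\label{ohm}
\frac1J=\frac{1}{\gamma_L}+\frac{1}{\gamma_R}
+(n-1)\frac{\gamma_L+\gamma_R}{4}.
\end{equation}

Fick's law itself needs neither this tuning nor this order of limits.
For $k=l$ it holds with any rates and fields as soon as $N/n\to\infty$.
In fact we obtain the current, the profile and the large deviations of the profile
for every ratio $n/N$ (Theorem \ref{th:cross}).
For instance when $k=l$, $\gamma_L=\gamma_R=\gamma$ and $h_L=h_R=0$, the result is
\begin{equation}\label{introcross}
J\sim\frac{4k\varphi^2}{\gamma n^2},\qquad
r(\xi)=\frac12+\frac{\sin(\varphi(1-2\xi))}{2\sin\varphi},\qquad
\varphi\tan\varphi=\frac nk .
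\end{equation}
This connects the linear profile at $\varphi=0$ with the cosine profile
of \cite{P11} at $\varphi=\pi/2$.
Two limitations should be kept in mind.
At fixed $N$ the current is eventually of order $n^{-2}$,
so large $N$ cannot be dispensed with.
Moreover the coefficient $\mathscr{D}$ depends on the reservoir parameters,
so it is not a constant of the bulk alone.

The method is to concatenate a boson valued $L$ matrix along its Fock space
and to close the product by vacuum vectors.
For steady states this scheme comes from \cite{P11,KPS,IZ},
and the diagonal twist that handles unequal rates from \cite{P12,P15}.
We apply it to a module with $kl$ bosons.
The occupation numbers are then governed by a walk on Young diagrams,
in which $k$ and $l$ enter as mere parameters.
At $k=l=\infty$ the walk is generated by Kerov's operators \cite{Ok},
and these realize the SSEP algebra.
For the large deviations we use a sum over pairs of lattice paths,
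an idea due to \cite{DEL,ED} for exclusion processes.

Section \ref{sec:model} defines the chain, and Section \ref{sec:mp} constructs
its steady state.
Section \ref{sec:young} derives the formula in terms of Young diagrams.
The limit $k,l\to\infty$ is taken in Section \ref{sec:ssep},
and the joint limit with $n$ in Section \ref{sec:cross}.
Section \ref{sec:end} collects the conclusions.
Appendix \ref{app:T} proves a spectral bound needed for the current,
and Appendix \ref{app:ex} lists the distributions for small $n$.
Each theorem is stated after the argument that proves it.

We write $e_{AB}$ for the matrix units.
The box in row $i$ and column $j$ of a Young diagram has content $c=j-i$.
A diagram $\mu$ has $|\mu|$ boxes, and $c(\mu)$ is the sum of their contents.
For $\tau\in\{0,1\}^n$ we set $|\tau|=\tau_1+\cdots+\tau_n$.
Finally $S(p)=-p\log p-(1-p)\log(1-p)$.

\section{Boundary driven chain}\label{sec:model}

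\subsection{Hamiltonian and reservoirs}

Let $k,l\ge1$, $N=k+l$, $n\ge2$ and $q>0$. Put $\omega=q-q^{-1}$.
The Perk-Schultz Hamiltonian \cite{PS} on $(\C^N)^{\otimes n}$ is
\begin{equation}\label{ham}
H=\sum_{x=1}^{n-1}\check R_{x,x+1},\qquad
\check R=q\sum_Ae_{AA}\otimes e_{AA}+\sum_{A\ne B}e_{AB}\otimes e_{BA}
+\omega\sum_{A>B}e_{AA}\otimes e_{BB}.
\end{equation}
The matrix $\check R$ is Hermitian and satisfies $\check R-\check R^{-1}=\omega$.
At $q=1$ it is the transposition $\Pi$, and $H$ is the $SU(N)$ Heisenberg
Hamiltonian \cite{Su}.

Set $P=e_{11}+\cdots+e_{kk}$ and $Q=1-P$.
Block matrices always refer to the decomposition $1=P+Q$.
Let $\sigma_P$ and $\sigma_Q$ be diagonal density matrices
whose supports are exactly $P$ and $Q$.
For $\gamma_L,\gamma_R>0$ and real $h_L,h_R$, define maps on $N\times N$ matrices by
\begin{equation}\label{bath}
\begin{split}
\Bm_L(X)&=\gamma_L\bigl(\sigma_P\tr(QX)-\tfrac12(QX+XQ)\bigr)-\ii h_L[Q,X],\\
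\Bm_R(X)&=\gamma_R\bigl(\sigma_Q\tr(PX)-\tfrac12(PX+XP)\bigr)-\ii h_R[P,X].
\end{split}
\end{equation}
Let $\Lm\rho$ be the right side of the Lindblad equation in (\ref{fick}),
where $\Bm_L$ acts on the site $1$ and $\Bm_R$ on the site $n$.
We use the index ranges $1\le i,j\le k<a,b\le N$.
The jump operators of $\Lm$ are positive multiples of all the $e_{ia}$ at the site $1$
and of all the $e_{ai}$ at the site $n$.

A \emph{steady state} is a density matrix $\rho$ with $\Lm\rho=0$.
Since $H$ conserves $P_1+\cdots+P_n$, the steady current through any bond
equals the injection rate
\begin{equation}\label{Jdef}
J_n=\gamma_L\tr(\rho\,Q_1).
\end{equation}

\subsection{Parameters}

The reservoirs will enter through
\begin{equation}\label{uv}
u=\frac{1}{h_L-\ii\gamma_L/2},\qquad v=\frac{1}{h_R-\ii\gamma_R/2},\qquad s=u+v.
\end{equation}
These numbers lie in the upper half plane, and we put
\begin{equation}\label{ab}
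\alpha=\im u=\tfrac12\gamma_L|u|^2,\qquad
\beta=\im v=\tfrac12\gamma_R|v|^2,\qquad
D=\alpha\sigma_P+\beta\sigma_Q .
\end{equation}

\section{Matrix product steady state}\label{sec:mp}

\subsection{Boson valued $L$ matrix}\label{ss:L}

We need a vector space $F$, a vector $|0\rangle$ and a covector $\langle0|$ with
$\langle0|0\rangle=1$, and $N\times N$ matrices $L,L^+,L^-$ with entries in
$\mathrm{End}\,F$ such that
\begin{gather}
[\check R_{12},L_1L_2]=L^-_1L_2-L_1L^-_2,\qquad L^--L^+=\omega L,\label{loc}\\
\langle0|L=\begin{pmatrix}v\langle0|&\ast\\0&-u\langle0|\end{pmatrix},\qquad
\langle0|L^-=\begin{pmatrix}1+\omega v&0\\0&1\end{pmatrix}\langle0|,\label{lvac}\\
L|0\rangle=\begin{pmatrix}v|0\rangle&0\\\ast&-u|0\rangle\end{pmatrix},\qquad
L^+|0\rangle=\begin{pmatrix}1&0\\0&1+\omega u\end{pmatrix}|0\rangle.\label{rvac}
\end{gather}
Subscripts label sites, and all the entries act on the same $F$.

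First let $q=1$.
Take $F=\C[z_{ai}]$, the Fock space of $kl$ bosons.
Let $|0\rangle$ be the polynomial $1$ and $\langle0|$ the evaluation at $z=0$.
With $\partial_{ai}=\partial/\partial z_{ai}$, set $L^\pm=1$ and
\begin{equation}\label{Lop}
\begin{aligned}
L_{ij}&=v\delta_{ij}-\sum_bz_{bj}\partial_{bi},&\qquad
L_{ia}&=s\,\partial_{ai}-\sum_{b,j}z_{bj}\partial_{bi}\partial_{aj},\\
L_{ai}&=z_{ai},&
L_{ab}&=-u\delta_{ab}+\sum_jz_{aj}\partial_{bj}.
\end{aligned}
\end{equation}
Then (\ref{lvac}) and (\ref{rvac}) are evident.
The operators (\ref{Lop}) are the standard realization of a generalized Verma module
of $\mathfrak{gl}_N$, that is,
\[
[L_{AB},L_{A'B'}]=\delta_{A'B}L_{AB'}-\delta_{AB'}L_{A'B}.
\]
Indeed the relations involving $L_{ij}$ or $L_{ab}$ express covariance,
and $[L_{ia},z_{bj}]=\delta_{ab}L_{ij}-\delta_{ij}L_{ba}$ is immediate.
By these and the Jacobi identity, $[L_{ia},L_{jb}]$ commutes with all the $z$'s.
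It also kills $1$, so it vanishes.
In matrix form the relations read $[L_1,L_2]=(L_1-L_2)\Pi$.
Hence $[\Pi,L_1L_2]=(L_2L_1-L_1L_2)\Pi=L_2-L_1$, which is (\ref{loc}).

Next let $q\ne1$.
According to \cite{RTF}, the algebra $U_q(\mathfrak{gl}_N)$ is generated by the entries
of an upper triangular $L^+$ and a lower triangular $L^-$,
with $L^-_{AA}=(L^+_{AA})^{-1}$ and
\begin{equation}\label{rll}
\check RL^\pm_1L^\pm_2=L^\pm_1L^\pm_2\check R,\qquad
\check RL^+_1L^-_2=L^-_1L^+_2\check R .
\end{equation}
Choose $t_i=(1+\omega v)^{-1/2}$ and $t_a=(1+\omega u)^{1/2}$.
Let $F$ be the irreducible highest weight module with
$L^+_{AB}|0\rangle=\delta_{AB}t_A|0\rangle$,
and let $\langle0|$ vanish on the lower weight spaces.
Since $t_A$ is constant on each block, the simple lowering operators inside the blocks
kill $|0\rangle$.
By weights, all the off-diagonal entries inside the blocks therefore kill both
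$|0\rangle$ and $\langle0|$.

Now multiply $L^+$ and $L^-$ on the right by
$(1+\omega v)^{1/2}P+(1+\omega u)^{1/2}Q$, and keep the same names.
This preserves (\ref{rll}).
With $L=(L^--L^+)/\omega$ we get (\ref{lvac}) and (\ref{rvac}).
To check (\ref{loc}), put $X=L^+_1L^-_2$ and $Y=L^-_1L^+_2$.
From $\check RX=Y\check R$ and $\check R^{-1}=\check R-\omega$
it follows that $\check RY-X\check R=\omega(Y-X)$. Thus
\[
[\check R,L_1L_2]=-\omega^{-2}[\check R,X+Y]=\omega^{-1}(X-Y)=L^-_1L_2-L_1L^-_2 .
\]

\subsection{Concatenation}

For a matrix $X$ with entries in $\mathrm{End}\,F$, let $X^\ast$ be the matrix with
entries $(X^\ast)_{AB}=\overline{X_{BA}}$ acting on the complex conjugate space
$\overline F$.
The vacua of $F\otimes\overline F$ are again denoted by $\langle0|$ and $|0\rangle$.
Define
\[
\Omega=\langle0|L_1\cdots L_n|0\rangle,\qquad M=LDL^\ast,\qquad
\Theta=L^\pm DL^\ast-LD(L^\pm)^\ast .
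\]
The two signs give the same $\Theta$, because $L^--L^+=\omega L$ with real $\omega$.
We have
\begin{equation}\label{mp}
\Omega D^{\otimes n}\Omega^\dagger=\langle0|M_1\cdots M_n|0\rangle .
\end{equation}
Summing (\ref{loc}) over the bonds gives
$[H,\Omega]=\langle0|(L^-_1L_2\cdots L_n-L_1\cdots L_{n-1}L^-_n)|0\rangle$.
Since $H$ is Hermitian and commutes with $D^{\otimes n}$, this implies
\begin{equation}\label{tele}
\begin{split}
[H,\Omega D^{\otimes n}\Omega^\dagger]
&=[H,\Omega]D^{\otimes n}\Omega^\dagger-\Omega D^{\otimes n}[H,\Omega]^\dagger\\
&=\langle0|(\Theta_1M_2\cdots M_n-M_1\cdots M_{n-1}\Theta_n)|0\rangle .
\end{split}
\end{equation}

\subsection{Boundary equations}

We claim that
\begin{equation}\label{bdy}
\langle0|\Bm_L(M)=\ii\langle0|\Theta,\qquad \Bm_R(M)|0\rangle=-\ii\,\Theta|0\rangle .
\end{equation}
Let $X$ be the block $\ast$ in (\ref{lvac}), and suppress the vacuum factors. Then
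\[
\langle0|M=\begin{pmatrix}\ast&-\bar u\beta X\sigma_Q\\
-u\beta\sigma_QX^\ast&|u|^2\beta\sigma_Q\end{pmatrix},\qquad
\langle0|\Theta=\begin{pmatrix}-2\ii\alpha\beta\sigma_P&-\beta X\sigma_Q\\
\beta\sigma_QX^\ast&2\ii\alpha\beta\sigma_Q\end{pmatrix}.
\]
By (\ref{bath})--(\ref{ab}), the map $\Bm_L$ kills the upper left block.
It multiplies the upper right block by $\ii/\bar u$ and the lower left block by $-\ii/u$,
and it sends $|u|^2\sigma_Q$ to $2\alpha(\sigma_P-\sigma_Q)$.
This proves the first equation.

Similarly, if $Y$ is the block $\ast$ in (\ref{rvac}), then
\[
M|0\rangle=\begin{pmatrix}|v|^2\alpha\sigma_P&v\alpha\sigma_PY^\ast\\
\bar v\alpha Y\sigma_P&\ast\end{pmatrix},\qquad
\Theta|0\rangle=\begin{pmatrix}-2\ii\alpha\beta\sigma_P&\alpha\sigma_PY^\ast\\
-\alpha Y\sigma_P&2\ii\alpha\beta\sigma_Q\end{pmatrix}.
\]
The map $\Bm_R$ kills the lower right block.
It multiplies the upper right block by $-\ii/v$ and the lower left block by $\ii/\bar v$,
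and it sends $|v|^2\sigma_P$ to $2\beta(\sigma_Q-\sigma_P)$.
This proves the second equation.
Combining (\ref{mp})--(\ref{bdy}), we obtain
$\Lm(\Omega D^{\otimes n}\Omega^\dagger)=0$.

\subsection{Positivity and uniqueness}

Decompose $(\C^N)^{\otimes n}$ by the joint eigenvalues $\tau\in\{0,1\}^n$ of
$P_1,\ldots,P_n$, ordered lexicographically.
By (\ref{lvac}), $\Omega$ is block triangular with the scalar diagonal blocks
$v^{|\tau|}(-u)^{n-|\tau|}$.
Hence $\Omega$ is invertible and (\ref{mp}) is positive definite.

Uniqueness follows by the argument of \cite{Fr,P12}.
Suppose $\Lm^\ast X=0$ for the adjoint generator $\Lm^\ast$.
Then $\Lm^\ast(X^\dagger)=0$ and
$\Lm^\ast(X^\dagger X)=\sum_K[K,X]^\dagger[K,X]$, where $K$ runs over the jump operators.
Pairing this with (\ref{mp}) gives $[K,X]=0$.
The same holds for $X^\dagger$, so $[K^\dagger,X]=0$ and consequently $[H,X]=0$.

The $e_{ia}$ and $e_{ai}$ generate all $N\times N$ matrices, so $X$ acts trivially
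on the site $1$.
Suppose that it acts trivially on the sites $1,\ldots,x$.
For $A\neq B$, the coefficient of $e_{AB}$ at the site $x$ in $[H,X]=0$ says that
$X$ commutes with $e_{BA}$ at the site $x+1$.
By induction $X$ is a scalar, and so $\ker\Lm$ is one dimensional.

Finally $\langle0|\tr(QM)=|u|^2\beta\langle0|$ evaluates the current (\ref{Jdef}).
We have proved the following.

\begin{theorem}\label{th:ness}
For all the parameters in Section \ref{sec:model}, the chain has a unique steady state.
This state and its current are
\begin{equation}\label{ness}
\rho=\frac{\Omega D^{\otimes n}\Omega^\dagger}{Z_n},\qquad
J_n=2\alpha\beta\,\frac{Z_{n-1}}{Z_n},\qquad
Z_n=\langle0|(\tr M)^n|0\rangle .
\end{equation}
\end{theorem}

\section{Reduction to Young diagrams}\label{sec:young}

In the rest of the paper $q=1$, $\sigma_P=P/k$ and $\sigma_Q=Q/l$.
Let $\Prob(\tau)$ be the probability that a measurement of $P_1,\ldots,P_n$ in the
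steady state gives $\tau\in\{0,1\}^n$.
By (\ref{mp}) we have
$Z_n\Prob(\tau)=\langle0|T_{\tau_1}\cdots T_{\tau_n}|0\rangle$, where
\begin{equation}\label{T01}
\begin{split}
T_1&=\tr(PM)=\frac\alpha k\sum_{i,j}L_{ij}\otimes\overline{L_{ij}}
+\frac\beta l\sum_{i,a}L_{ia}\otimes\overline{L_{ia}},\\
T_0&=\tr(QM)=\frac\alpha k\sum_{i,a}L_{ai}\otimes\overline{L_{ai}}
+\frac\beta l\sum_{a,b}L_{ab}\otimes\overline{L_{ab}} .
\end{split}
\end{equation}

\subsection{Invariant vectors}

Each of the four sums commutes with the action of $U(k)\times U(l)$ on
$F\otimes\overline F$, so only invariant vectors occur.
Give $F$ the inner product with $z_{ai}^\dagger=\partial_{ai}$ and $\|1\|=1$.
We use the following classical facts \cite[Ch.~I]{Ma}.

The space $F$ is the multiplicity free sum of irreducible modules $F_\mu$,
indexed by the diagrams with at most $\min(k,l)$ rows.
The module $F_\mu$ is the tensor product of the modules of highest weight $\mu$
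of the two groups, and
\[
\dim F_\mu=H_\mu^{-2}\prod_{\square\in\mu}(k+c)(l+c),
\]
where $H_\mu$ is the product of the hook lengths.
The Casimir element $\sum_{i,j}e_{ji}e_{ij}$ of $\mathfrak{gl}_k$ has the value
$k|\mu|+2c(\mu)$ on the module of highest weight $\mu$.

View $F\otimes\overline F$ as the polynomials in two $l\times k$ matrices $z,z'$.
The invariants have the basis $\chi_\mu\in F_\mu\otimes\overline{F_\mu}$, where
$\chi_\mu$ is the Schur function of the eigenvalues of $z^tz'$.
The reproducing kernel of $F$ is $\exp\tr(z^tz')=\sum_\mu\chi_\mu/H_\mu$.
Therefore $\chi_\mu/H_\mu=\sum_\phi\phi\otimes\bar\phi$ for an orthonormal basis
$\{\phi\}$ of $F_\mu$, and
\begin{equation}\label{norm}
\|\chi_\mu\|^2=\prod_{\square\in\mu}(k+c)(l+c).
\end{equation}

\subsection{Action of $T_0$ and $T_1$}

If $X$ preserves every $F_\mu$, then
$(X\otimes\overline X)\chi_\mu=(XX^\dagger\otimes1)\chi_\mu$.
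Thus $\sum L_{ij}\otimes\overline{L_{ij}}$ and $\sum L_{ab}\otimes\overline{L_{ab}}$
multiply $\chi_\mu$ by nonnegative numbers.
From (\ref{Lop}) and the Casimir values, these are respectively
\begin{equation}\label{A}
\begin{split}
A_1(\mu)&=k|v|^2+(k-2\re v)|\mu|+2c(\mu),\\
A_0(\mu)&=l|u|^2+(l-2\re u)|\mu|+2c(\mu).
\end{split}
\end{equation}

The operator $\sum L_{ai}\otimes\overline{L_{ai}}$ is the multiplication by
$\tr(z^tz')$.
By the Pieri rule it adds one box in all possible ways with coefficient $1$.
By (\ref{norm}), its adjoint $\sum\partial_{ai}\otimes\overline{\partial_{ai}}$
removes a box of content $c$ with coefficient $(k+c)(l+c)$.

The Casimir value also shows that
$\mathcal C=\frac12\sum z_{ai}z_{bj}\partial_{bi}\partial_{aj}$ acts on $F_\mu$ as $c(\mu)$.
Since $L_{ia}=s\,\partial_{ai}-[\partial_{ai},\mathcal C]$,
the component $F_\mu\to F_{\mu'}$ of $L_{ia}$ is $s-c(\mu)+c(\mu')$ times that of
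$\partial_{ai}$.
Hence $\sum L_{ia}\otimes\overline{L_{ia}}$ removes a box of content $c$ with
coefficient $B(c)^2$, where
\begin{equation}\label{B}
B(c)=|s-c|\sqrt{(k+c)(l+c)} .
\end{equation}

\subsection{Sum over walks}

For $\tau,\eta\in\{0,1\}^n$ put $m_x=\sum_{y\le x}(\tau_y-\eta_y)$.
Call the pair \emph{admissible} if all $m_x\ge0$ and $m_n=0$.
For such a pair, consider the walks
$\emptyset=\mu^0,\mu^1,\ldots,\mu^n=\emptyset$ on diagrams with at most $\min(k,l)$ rows
whose steps obey the following table.
\[
\begin{array}{c|l|c}
(\tau_x,\eta_x)&\text{step from $\mu^{x-1}$ to $\mu^x$}&\text{weight}\\ \hline
(1,1)&\text{stay}&A_1(\mu^x)\\
(0,0)&\text{stay}&A_0(\mu^x)\\
(1,0)&\text{add a box of content $c$}&B(c)\\
(0,1)&\text{remove a box of content $c$}&B(c)
\end{array}
\]
Let $W(\tau,\eta)$ be the sum over these walks of the products of the weights.

Insert the basis $\chi_\mu$ between the factors of
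$\langle0|T_{\tau_1}\cdots T_{\tau_n}|0\rangle$ and read from left to right.
A stay has the coefficient $\frac\alpha kA_1$ or $\frac\beta lA_0$.
An addition has the coefficient $\frac\beta lB(c)^2$ and a removal has $\frac\alpha k$.
Each box is removed as often as it is added, so the last two may be replaced by
$\frac\alpha kB(c)$ and $\frac\beta lB(c)$.
This establishes the following formula.

\begin{theorem}\label{th:young}
For all $k,l,n$ and all rates and fields,
\begin{equation}\label{prob}
Z_n\Prob(\tau)=\Bigl(\frac\alpha k\Bigr)^{|\tau|}\Bigl(\frac\beta l\Bigr)^{n-|\tau|}
\sum_{\eta:\ (\tau,\eta)\ \mathrm{admissible}}W(\tau,\eta).
\end{equation}
\end{theorem}

\section{Large $N$ limit and the exclusion process}\label{sec:ssep}

\subsection{Kerov's operators}

Consider the space with an orthonormal basis $|\mu\rangle$ indexed by all Young diagrams.
Let $\Up$ add a box in all possible ways with coefficient $|s-c|$.
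Let $\Dn$ be its transpose, and set $\sz|\mu\rangle=|\mu|\,|\mu\rangle$.
These are Kerov's operators \cite{Ok} in a symmetric gauge. They satisfy
\begin{equation}\label{kerov}
[\sz,\Up]=\Up,\qquad[\Dn,\sz]=\Dn,\qquad[\Dn,\Up]=|s|^2+2\sz .
\end{equation}
In the last commutator the off-diagonal terms cancel.
The diagonal term is evaluated by a standard property of contents:
the sums of $1,c,c^2$ over the addable boxes of $\mu$ exceed those over the
removable boxes by $1,0,2|\mu|$, respectively.
From (\ref{kerov}) we get
\begin{equation}\label{sl2}
\Dn\,\Up^{m+1}|\emptyset\rangle=(m+1)(m+|s|^2)\,\Up^m|\emptyset\rangle .
\end{equation}

\subsection{The limit}

Fix $n$ and let $k,l\to\infty$.
The restriction on the number of rows disappears, and
\[
\frac{A_1(\mu)}k\to|v|^2+|\mu|,\qquad
\frac{A_0(\mu)}l\to|u|^2+|\mu|,\qquad
\frac{B(c)}{\sqrt{kl}}\to|s-c| .
\]
With $X_1=|v|^2+\sz+\Dn$ and $X_0=|u|^2+\sz+\Up$, the formula (\ref{prob}) becomes
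\begin{equation}\label{lim}
Z_n\Prob(\tau)=\alpha^{|\tau|}\beta^{n-|\tau|}
\langle\emptyset|X_{\tau_1}\cdots X_{\tau_n}|\emptyset\rangle+O(k^{-1}+l^{-1}).
\end{equation}
Now set
\begin{equation}\label{tune}
h_L=-h_R=\tfrac12\sqrt{\gamma_L\gamma_R},\qquad \nu=\frac4{\gamma_L+\gamma_R}.
\end{equation}
Then (\ref{uv}) gives $|u|^2=\nu/\gamma_L$, $|v|^2=\nu/\gamma_R$ and
$u/v=-\ii\sqrt{\gamma_R/\gamma_L}$.
Hence $\alpha=\beta=\nu/2$ and $|s|^2=|u|^2+|v|^2$.
By (\ref{kerov}) it follows that
\begin{equation}\label{dehp}
X_1X_0-X_0X_1=X_1+X_0,\qquad
\gamma_L\langle\emptyset|X_0=\nu\langle\emptyset|,\qquad
\gamma_RX_1|\emptyset\rangle=\nu|\emptyset\rangle .
\end{equation}

Consider the SSEP on $\{0,1\}^n$ in which neighbors are exchanged at rate $\nu$,
an empty site $1$ is filled at rate $\gamma_L$, and an occupied site $n$ is emptied
at rate $\gamma_R$.
The matrix ansatz \cite{DEHP,De} states that, under (\ref{dehp}), the weights
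$\langle\emptyset|X_{\tau_1}\cdots X_{\tau_n}|\emptyset\rangle$ are stationary for this
process. Here they are positive.
The stationary means of the SSEP satisfy
\[
J=\gamma_L(1-\langle\tau_1\rangle)=\nu\langle\tau_x-\tau_{x+1}\rangle
=\gamma_R\langle\tau_n\rangle .
\]
Solving these equations and comparing with (\ref{Jdef}), we reach the following result.

\begin{theorem}\label{th:ssep}
Let $n\ge2$ and $\gamma_L,\gamma_R>0$ be arbitrary, and assume (\ref{tune}).
As $k,l\to\infty$, the distribution $\Prob(\tau)$ converges, with error
$O(k^{-1}+l^{-1})$, to the stationary distribution of the SSEP with hopping rate $\nu$,
entry rate $\gamma_L$ and exit rate $\gamma_R$.
The limiting current $J$ is given by (\ref{ohm}), and the limiting density at the
site $x$ is $1-J\bigl(\gamma_L^{-1}+(x-1)\nu^{-1}\bigr)$.
\end{theorem}

\section{Crossover at large $n$}\label{sec:cross}

Fix arbitrary rates and fields.
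We let $n\to\infty$ in either of the two regimes
\begin{equation}\label{regime}
\text{(i) $k=l$, depending on $n$ in any way};\qquad\text{(ii) $k$ and $l$ fixed}.
\end{equation}
We assume that $\lambda_n=k/(k+n)$ tends to a limit $\lambda\in[0,1]$,
which always holds along a subsequence. Put
\[
\tb=\frac{\beta k}l,\qquad R=\frac{n(n+k)}k,\qquad
w(y)=y\bigl(\lambda+(1-\lambda)y\bigr).
\]
The number $\tb$ is constant in both regimes.
The constants $C$ below are independent of $n$, and in the regime (i) also of $k$.

\subsection{Comparison with one row diagrams}

We first show that every admissible pair satisfies
\begin{equation}\label{onerow}
\Bigl|\log W(\tau,\eta)-\sum_{x=1}^n\log\bigl((m_x+1)(m_x+k)\bigr)\Bigr|
\le\sum_{x=1}^n\frac C{m_x+1}.
\end{equation}
All the weights are nonnegative, so $W$ is at least the weight of the walk on
one row diagrams. Its factors are
\begin{equation}\label{rowwt}
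\begin{gathered}
A_1((m))=|v-m|^2+(k-1)(|v|^2+m),\\
A_0((m))=|u-m|^2+(l-1)(|u|^2+m),\\
B(m)=|s-m|\sqrt{(k+m)(l+m)},
\end{gathered}
\end{equation}
where $B(m)$ belongs to a step between the sizes $m$ and $m+1$.

For an upper bound, note that $c(\mu)$ is largest for the one row diagram among the
diagrams of a given size. The same is therefore true of $A_0$ and $A_1$.
Also a box added to a diagram of size $m$ has content at most $m$.
After using these bounds, it remains to sum $\prod|s-c|$ over the walks.
Extend this sum to all diagrams.
By (\ref{sl2}) it then equals the product of $\sqrt{(m+1)(m+|s|^2)}$ over the steps
that change the size, where $m$ is the smaller of the two sizes.
Thus $W$ is at most the product of the factors (\ref{rowwt}) with $|s-m|$ replaced by
$\sqrt{(m+1)(m+|s|^2)}$.

Since $u,v,s$ are not real, each of $|v-m|$, $|u-m|$, $|s-m|$, $|v|^2+m$, $|u|^2+m$ and
$|s|^2+m$ equals $(m+1)e^{O(1/(m+1))}$ for all $m\ge0$.
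Since $k-l$ is constant, every factor in the two bounds is
$(m+1)(m+k)e^{O(1/(m+1))}$. This proves (\ref{onerow}).

\subsection{Large deviations}\label{ss:ldp}

Let $\Pm$ be the set of Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$ and
$0\le f'\le1$. It is compact in the supremum norm.
A word $\tau$ defines $f_\tau\in\Pm$, whose slope on $[\frac{x-1}n,\frac xn]$ is $\tau_x$.
Let $\Km$ be the compact set of pairs $(f,g)\in\Pm^2$ such that $y=f-g$ is nonnegative
and vanishes at $1$. On $\Km$ define
\begin{equation}\label{Phi}
\Phi(f,g)=\int_0^1\bigl(S(f')+S(g')+f'\log\alpha+(1-f')\log\tb+\log w(y)\bigr)d\xi
\in[-\infty,\infty).
\end{equation}
For $\Gamma\subset\Km$, let $Z_n(\Gamma)$ be the sum of
$k^{-n}\alpha^{|\tau|}\tb^{n-|\tau|}W(\tau,\eta)$ over the pairs with
$(f_\tau,f_\eta)\in\Gamma$. By (\ref{prob}) we have $Z_n(\Km)=Z_n$. We claim that
\begin{equation}\label{ldp}
\begin{split}
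\limsup\frac1n\log\frac{Z_n(\Gamma)}{R^n}&\le\sup_\Gamma\Phi\qquad(\Gamma\text{ closed}),\\
\liminf\frac1n\log\frac{Z_n(\Gamma)}{R^n}&\ge\sup_\Gamma\Phi\qquad(\Gamma\text{ open in }\Km).
\end{split}
\end{equation}

For the upper bound fix $\varepsilon>0$.
Uniformly in $0\le m\le n$ we have
\[
\frac{(m+1)(m+k)e^{C/(m+1)}}{n(n+k)}\le(1+o(1))\,w\Bigl(\frac mn+\varepsilon\Bigr).
\]
Let $\Phi_\varepsilon$ be (\ref{Phi}) with $w(y)$ replaced by $w(y+\varepsilon)$.
Apart from the entropy $\int(S(f')+S(g'))$, it is continuous on $\Km$.
Mogulskii's theorem \cite[Th.~5.1.2]{DZ} states that $(f_\tau,f_\eta)$ for uniformly
random words obeys a large deviation principle with rate $\log4-\int(S(f')+S(g'))$.
Together with (\ref{onerow}) and Varadhan's lemma \cite[Sec.~4.3]{DZ}, it bounds the
$\limsup$ by $\max_\Gamma\Phi_\varepsilon$.
The functions $\Phi_\varepsilon$ are upper semicontinuous and decrease to $\Phi$ as
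$\varepsilon\downarrow0$.
Hence $\Phi$ is upper semicontinuous, and the maxima over the compact set $\Gamma$
converge to $\max_\Gamma\Phi$.

For the lower bound take $(f,g)\in\Gamma$ with $\Phi(f,g)>-\infty$ and a small $\delta>0$.
Put $j=\lfloor\delta n\rfloor$ and $n'=n-2j$.
Consider the pairs $(\tau,\eta)$ whose first $j$ letters are $(1,0)$ and whose last $j$
letters are $(0,1)$.
Cut the $n'$ middle letters into blocks of length $\lfloor\sqrt n\rfloor$,
the last one possibly shorter.
Whenever a block ends at the $x$th middle letter, require that the numbers of $1$'s
among the first $x$ middle letters of $\tau$ and of $\eta$ are
$\lfloor n'f(x/n')\rfloor$ and $\lfloor n'g(x/n')\rfloor$.

For all these pairs and $0\le x\le n'$ we have
\[
\frac{m_{j+x}}n=\delta+(1-2\delta)\,y(x/n')+O(n^{-1/2}).
\]
So they are admissible for large $n$, and they lie in $\Gamma$ if $\delta$ is small.
Their number is a product of binomial coefficients.
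By Stirling's formula and the concavity of $S$, it is at least
$\exp\bigl(n'\int(S(f')+S(g'))-o(n)\bigr)$.
The right side of (\ref{onerow}) is $O(\log n)$ for them.

In the middle part we use $\delta+(1-2\delta)y\ge y$, which holds because $y\le\frac12$.
In the two end parts we use
$\frac{(m+1)(m+k)}{n(n+k)}\ge\bigl(\frac{m+1}{n+1}\bigr)^2$.
Altogether the $\liminf$ is at least
$(1-2\delta)\Phi(f,g)-C\delta\log(1/\delta)$.
Letting $\delta\to0$ completes the proof of (\ref{ldp}).

\subsection{The variational problem}\label{ss:var}

Put $\kappa(r)=\alpha(1-r)+\tb r$.
Define $E>0$ and a decreasing function $r(\xi)$ by
\begin{equation}\label{profile}
\xi=\int_{r(\xi)}^1\frac{E\,dr}
{\sqrt{\kappa(r)\bigl(\lambda^2\kappa(r)+4(1-\lambda)E\,r(1-r)\bigr)}},
\qquad r(1)=0 .
\end{equation}
The integral over $[0,1]$ increases continuously from $0$ to $\infty$ with $E$,
so $E$ exists and is unique.

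For $0<\xi<1$ define $\theta(\xi)$, $\zeta(\xi)$ and $y_\ast(\xi)>0$ by
\[
e^\theta=\frac{\tb r}{\alpha(1-r)},\qquad
\zeta=(\tb+\alpha e^\theta)(1+e^{-\theta})=\frac{\kappa(r)}{r(1-r)},\qquad
w(y_\ast)\,\zeta=E .
\]
Since $w'(y)^2=\lambda^2+4(1-\lambda)w(y)$, the equation (\ref{profile}) says that
$r'=-\kappa(r)w'(y_\ast)/E$. Equivalently
\begin{equation}\label{EL}
\theta'=-\frac{w'(y_\ast)}{w(y_\ast)} .
\end{equation}
Differentiating $w(y_\ast)\zeta=E$ now gives $y_\ast'=r-(1+e^\theta)^{-1}$.
Also $y_\ast\to0$ at both ends, since $\zeta\to\infty$ there.
Hence $f_\ast'=r$ and $g_\ast'=(1+e^\theta)^{-1}$ define a point
$(f_\ast,g_\ast)\in\Km$ with $f_\ast-g_\ast=y_\ast$.

Take any $(f,g)\in\Km$.
The Gibbs inequality, and the concavity of $\log w$ combined with (\ref{EL}), give
\begin{align*}
S(f')+S(g')+f'\log\alpha+(1-f')\log\tb&\le\log\zeta-\theta y',\\
\log w(y)&\le\log w(y_\ast)-\theta'(y-y_\ast).
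\end{align*}
Equality holds in the first line only where $(f',g')=(f_\ast',g_\ast')$.
The right sides add up to $\log E-(\theta y)'+\theta'y_\ast$.
By (\ref{profile}), $|\theta|$ grows at most logarithmically at the ends.
Since $y\le\min(\xi,1-\xi)$, the product $\theta y$ tends to $0$ there.
On integrating we find that $(f_\ast,g_\ast)$ is the unique maximizer of $\Phi$, and
\begin{equation}\label{Lambda}
\Lambda:=\max_\Km\Phi=\log E-\Psi(y_\ast),\qquad
\Psi(y)=\int_0^1\frac{y\,w'(y)}{w(y)}\,d\xi .
\end{equation}
The function $yw'(y)/w(y)$ takes values in $[1,2]$ and extends continuously to $y=0$.
So $\Psi$ is continuous on $\Km$.

\subsection{The current}

The estimate (\ref{ldp}) determines $Z_n$ only up to a factor $e^{o(n)}$.
We pass to the ratio $Z_n/Z_{n-1}$ by convexity.

Keep $k=k(n)$ and $R$ unchanged, and apply (\ref{ldp}) to chains of length $j$ with
$j/n\to t>0$.
Then $\lambda$ is replaced by $\lambda/(\lambda+t(1-\lambda))$, and the outcome is
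\begin{equation}\label{G}
\frac1n\log\frac{Z_j}{R^j}\longrightarrow G(t):=t\max_\Km\Phi^{(t)},
\end{equation}
where $\Phi^{(t)}$ is (\ref{Phi}) with $w(y)$ replaced by $w(ty)$.
Uniformly on $\Km$ we have $\Phi^{(t)}=\Phi+(t-1)\Psi+O((t-1)^2)$.
By compactness and upper semicontinuity, the maximizers of $\Phi^{(t)}$ tend to
$(f_\ast,g_\ast)$ as $t\to1$.
So $G$ is differentiable at $1$, and (\ref{Lambda}) yields
\begin{equation}\label{Gprime}
G'(1)=\Lambda+\Psi(y_\ast)=\log E .
\end{equation}

Let $T$ be the real symmetric matrix indexed by the diagrams with at most $n$ boxes and
at most $\min(k,l)$ rows, with the nonzero entries
\begin{equation}\label{Tmat}
T_{\mu\mu}=\frac{\alpha A_1(\mu)+\tb A_0(\mu)}k,\qquad
T_{\mu\mu'}=\frac{(\alpha\tb)^{1/2}B(c)}k .
\end{equation}
Here $\mu$ and $\mu'$ differ by one box of content $c$.
By (\ref{prob}), $Z_j=(T^j)_{\emptyset\emptyset}$ for $j\le2n$.
Thus $Z_j$ is the $j$th moment of a probability measure on the spectrum of $T$.
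Let $Z_j^+$ be the contribution of the positive eigenvalues.
In Appendix \ref{app:T} we prove that
\begin{equation}\label{Tlow}
T\ge-CR/\sqrt n .
\end{equation}
Hence $|Z_j-Z_j^+|\le(CR/\sqrt n)^j$.
By (\ref{G}) it follows that $Z_j^+/Z_j\to1$ whenever $j/n\to t\in(0,2)$.

By the Cauchy-Schwarz inequality $\log Z_j^+$ is convex in $j$. So for $j<n<j'$,
\[
\frac{\log Z_n^+-\log Z_j^+}{n-j}\le\log\frac{Z_n^+}{Z_{n-1}^+}
\le\frac{\log Z_{j'}^+-\log Z_n^+}{j'-n}.
\]
Take $j=\lfloor tn\rfloor$ and $j'=\lfloor t'n\rfloor$ with $t<1<t'$.
Let $n\to\infty$ and then $t,t'\to1$.
By (\ref{G}) and (\ref{Gprime}) we get $Z_n/Z_{n-1}\sim ER$, and (\ref{ness}) gives
the current.
Projecting (\ref{ldp}) to the first component gives the large deviations of the profile.
This proves our last theorem.

\begin{theorem}\label{th:cross}
Fix any $\gamma_L,\gamma_R>0$ and real $h_L,h_R$.
Let $n\to\infty$ in either regime of (\ref{regime}), with $k/(k+n)\to\lambda\in[0,1]$.
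Define $E$ and $r(\xi)$ by (\ref{profile}).
\begin{enumerate}
\item The current satisfies
\begin{equation}\label{Jasym}
J_n\sim\frac{2\alpha\beta}{E}\,\frac{k}{n(n+k)} .
\end{equation}
\item The integrated profile $f_\tau$ obeys a large deviation principle on $\Pm$
with speed $n$ and rate function
\[
I(f)=\Lambda-\max_{g:\,(f,g)\in\Km}\Phi(f,g).
\]
\item The function $I$ vanishes only at $f_\ast(\xi)=\int_0^\xi r$.
So for each $\varepsilon>0$ the probability that $\|f_\tau-f_\ast\|_\infty\ge\varepsilon$
is exponentially small in $n$.
\end{enumerate}
\end{theorem}

\subsection{Special cases}

\emph{The case $k=l$ and $k/n\to\infty$.}
Here $\lambda=1$ and $\tb=\beta$, and (\ref{profile}) reduces to $r'=-\kappa(r)/E$.
The constant $E$ is the logarithmic mean $(\alpha-\beta)/\log(\alpha/\beta)$,
understood as $\alpha$ when $\alpha=\beta$.
Then (\ref{Jasym}) becomes Fick's law
\begin{equation}\label{fick2}
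\lim_{n\to\infty}nJ_n=-\mathscr D(r)\frac{dr}{d\xi},\qquad
\mathscr D(r)=\frac{2\alpha\beta}{\alpha(1-r)+\beta r}.
\end{equation}
The profile is linear exactly when $\alpha=\beta$.

\emph{The case $\lambda=0$.}
This includes all fixed $k,l$.
The condition $r(1)=0$ reads
$\sqrt E\int_0^1(\kappa(r)r(1-r))^{-1/2}dr=2$.
By Gauss's integral for the arithmetic-geometric mean we obtain
\[
J_n\sim\frac{\pi^2\alpha\beta}
{2n^2\,\mathrm{agm}\bigl(\sqrt{\alpha/k},\sqrt{\beta/l}\,\bigr)^2}.
\]
For $k=l=1$ the $n^{-2}$ law is due to Prosen \cite{P11,P15}.

\emph{The case $\alpha=\tb$.}
The integral (\ref{profile}) is elementary.
Define $\varphi\in[0,\pi/2]$ by $\varphi\tan\varphi=(1-\lambda)/\lambda$. Then
\[
E=\frac{\alpha(1-\lambda)}{\varphi^2},\qquad
2r(\xi)-1=\frac{\sin(\varphi(1-2\xi))}{\sin\varphi},
\]
where the values at $\lambda=0,1$ are understood as limits.
Since $E$ is continuous in $\lambda$, we may use $\lambda_n$ in (\ref{Jasym}).
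This gives $J_n\sim2\beta k\varphi^2/n^2$ with $\varphi\tan\varphi=n/k$.
Setting $\alpha=\beta=2/\gamma$ we obtain (\ref{introcross}).

\begin{remark}
For $\lambda=1$ and $\alpha=\beta$, the rate function $I$ contains no parameter.
It is the rate function of the SSEP with reservoir densities $1$ and $0$,
which was computed in \cite{DLS}.
To see this, assume (\ref{tune}) and use Theorem \ref{th:ssep} to choose $k=l=k(n)$
so large that every $\Prob(\tau)$ is within a factor $2$ of its SSEP value.
\end{remark}

\section{Summary}\label{sec:end}

Theorem \ref{th:ness} gives the unique steady state of the $SU(N)$ and Perk-Schultz
chains pumped between complementary subspaces of any dimensions $k$ and $l$.
In the isotropic case with uniform pumping, the occupation numbers are described by
the walks on Young diagrams in (\ref{prob}).
As $k,l\to\infty$ with the fields (\ref{tune}), their distribution is exactly that of
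the open SSEP.
For $k=l$ and any rates and fields the current is of order $N/(n(n+N))$,
and Fick's law (\ref{fick2}) holds whenever $N/n\to\infty$.
No noise acts in the bulk.

The identification with the SSEP concerns the steady state, and we make no claim
about the dynamics.
We have also not treated drivings that leave a third subspace untouched.
In particular the question in \cite{IP} of deforming such a solution to the
Perk-Schultz chain is not answered by Theorem \ref{th:ness}.

\appendix

\section{Proof of (\ref{Tlow})}\label{app:T}

By Gershgorin's theorem it suffices to bound
$T_{\mu\mu}-\sum_{\mu'\ne\mu}T_{\mu\mu'}$ from below for each $\mu$.
Write $m=|\mu|\le n$.
From (\ref{A}) we have $|A_1-A_0|\le C(k+m)$ in both regimes.
Since $A_0,A_1\ge0$,
\begin{equation}\label{diag}
kT_{\mu\mu}\ge2(\alpha\tb)^{1/2}\min(A_0,A_1)
\ge(\alpha\tb)^{1/2}\bigl(Nm+4c(\mu)-C(k+m)\bigr).
\end{equation}

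The off-diagonal entries of the row correspond to addable or removable boxes of $\mu$.
There are at most $2\sqrt{2m}+1$ such boxes.
Their contents are distinct and lie in $[-\min(k,l),m]$.
On this interval the function $b(c)=|c|(N/2+c)$ is nonnegative, and (\ref{B}) gives
\[
B(c)\le b(c)+|s|(N/2+m).
\]
Let $p_i$ and $p_i'$ be the arm and leg lengths of the $i$th diagonal box of $\mu$.
Every nonzero content of an addable or removable box is one of
$p_i$, $p_i+1$, $-p_i'$, $-p_i'-1$, and all these numbers lie in the above interval.
So the sum of $b(c)$ over the boxes in question is at most
\begin{align*}
&\sum_i\bigl(b(p_i)+b(p_i+1)+b(-p_i')+b(-p_i'-1)\bigr)\\
&\qquad=\sum_i\bigl(N(p_i+p_i'+1)+2p_i(p_i+1)-2p_i'(p_i'+1)\bigr)=Nm+4c(\mu).
\end{align*}
This cancels the main term of (\ref{diag}).
Therefore $kT\ge-C(k+n)\sqrt n$, which is (\ref{Tlow}).

\section{Examples}\label{app:ex}

Put $U=|u|^2$, $V=|v|^2$ and
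$[\tau]=\alpha^{-|\tau|}\beta^{|\tau|-n}Z_n\Prob(\tau)$.

\subsection{$n=2$}

The formula (\ref{prob}) gives
\[
[11]=V^2,\qquad[00]=U^2,\qquad[01]=UV,\qquad[10]=UV+|s|^2
\]
for all $k$ and $l$. Hence
\[
\frac1{J_2}=\frac1{\gamma_L}+\frac1{\gamma_R}+\frac{\gamma_L+\gamma_R}4
+\frac{(h_L+h_R)^2}{\gamma_L+\gamma_R}.
\]
This agrees with (\ref{ohm}) when $h_L=-h_R$.

\subsection{$n=3$}

The dependence on $k$ and $l$ first appears here:
\begin{alignat*}{2}
[111]&=V^3,&[000]&=U^3,\\
[011]&=UV^2,&[001]&=U^2V,\\
[101]&=V(UV+|s|^2),&[010]&=U(UV+|s|^2),\\
[110]&=UV^2+|s|^2\Bigl(2V+1-\frac{2\re v}k\Bigr),\qquad&
[100]&=U^2V+|s|^2\Bigl(2U+1-\frac{2\re u}l\Bigr).
\end{alignat*}
For $k=l=\infty$ and $|s|^2=U+V$ one finds for instance
$[110]-[101]=[11]+[10]$, in accordance with (\ref{dehp}).

\end{document}
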